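\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Pairs of Commuting Positive Contractions]{And\^o Dilations and Matsaev's Inequality for Pairs of Commuting Positive Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

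\begin{abstract}
By the Akcoglu--Sucheston theorem, a positive contraction on an $L^p$-space dilates to an invertible isometry of a larger $L^p$-space. It therefore satisfies Matsaev's inequality, the $L^p$-form of von Neumann's inequality. We settle the question whether this extends to two commuting positive contractions, as And\^o's theorem suggests. The answer is negative for every $p\in(1,\infty)$ other than $2$. A pair of nonnegative $2\times 2$ matrices has no isometric dilation on any strictly convex space, and a larger pair of nonnegative matrices violates the two-variable Matsaev inequality itself. The main tool is a shift model for isometries which is forced by four matrix coefficients. The same analysis disproves Matsaev's one-variable conjecture for every $p\neq2$, extending Drury's computer-assisted result for $p=4$. In the other direction, we carry the And\^o tuples of Ball and Sau over to $L^p$. We deduce that And\^o's theorem does hold for all commuting pairs of positive Dunford--Schwartz operators and of positive weighted composition contractions.
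\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Dilation theory on Hilbert space rests on two theorems. Sz.-Nagy \cite{SzN} proved that {\em every contraction has a unitary power dilation}, and And\^o \cite{Ando} that {\em every commuting pair of contractions dilates to a commuting pair of unitaries}. They give von Neumann's inequality in one and in two variables. For three operators both the dilation and the inequality can fail \cite{Parrott70,Var}.

Let $1<p<\infty$ and let $S_1,\dots,S_d$ be the coordinate shifts on $\ell^p(\ZZ^d)$. For a polynomial $\varphi$ put $\|\varphi\|_{(p)}=\|\varphi(S_1,\dots,S_d)\|$. The counterpart of von Neumann's inequality for commuting contractions on an $L^p$-space is {\em Matsaev's inequality}
\begin{equation}\label{matsaev}
\|\varphi(T_1,\dots,T_d)\|\le\|\varphi\|_{(p)} .
\end{equation}
Matsaev conjectured that it always holds when $d=1$. Drury \cite{Drury} refuted this for $p=4$ with the help of a computer, and Ray \cite{Ray} showed that \eqref{matsaev} fails for every $p$ when $d$ is large enough. For a single {\em positive} operator, however, the Hilbert-space picture survives. Akcoglu and Sucheston \cite{AS}, building on \cite{Akcoglu}, proved that {\em every positive contraction on an $L^p$-space dilates to a positive invertible isometry of another $L^p$-space}. Inequality \eqref{matsaev} then follows by transference \cite{CW,CRW,Peller}.

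This leaves the place of And\^o's theorem to be filled: do two commuting positive contractions on $L^p$ have a joint isometric dilation, or at least satisfy \eqref{matsaev}? The simultaneous dilations of Fackler and Gl\"uck \cite{FG} need not commute. Commuting dilations are known for suitable tuples of Ritt operators if the embedding and the projection are only required to be bounded \cite{AL,MR}. Hong, Liu, Ray and Xu \cite{HLRX} have recently studied joint dilations of special tuples built from Lamperti operators, and they record that no general dilation theorem for tuples on $L^p$ was known.

\begin{definition}
An {\em isometric dilation} of a commuting pair $(T_1,T_2)$ on a Banach space $E$ consists of commuting isometries $U_1,U_2$ on a Banach space $Z$ and contractions $J\colon E\to Z$ and $Q\colon Z\to E$ such that
\[
T_1^mT_2^n=QU_1^mU_2^nJ\qquad(m,n\ge0).
\]
It is a {\em positive And\^o dilation} if $E$ and $Z$ are $L^p$-spaces, the operators $J,Q,U_1,U_2$ are positive, and $U_1,U_2$ are invertible.
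\end{definition}

Our main result answers both parts of the question.

\begin{thm}\label{T:main}
Let $1<p<\infty$ and $p\ne2$.
\begin{enumerate}
\item Let $\nu$ be the norm of $\sbm{1&0\\1&1}$ on $\ell^p_2$. The commuting positive contractions $\sbm{0&0\\1&0}$ and $\nu^{-1}\sbm{1&0\\1&1}$ have no isometric dilation on any strictly convex Banach space.
\item There are commuting positive contractions $T_1,T_2$ on some $\ell^p_n$ and a polynomial $\varphi=\varphi_0(z_1)+z_2\varphi_1(z_1)$ such that $\|\varphi(T_1,T_2)\|>\|\varphi\|_{(p)}$.
\end{enumerate}
\end{thm}

Part (2) is the harder one, since a tuple without a dilation may still satisfy the scalar inequality \cite{Parrott70}. Its proof also yields the following. We know of no earlier counterexample to Matsaev's conjecture that covers all $p$.

\begin{thm}\label{T:one}
Let $1<p<\infty$ and $p\ne 2$. There are a contraction $T$ on complex $\ell^p_2$ and a polynomial $\varphi$ of degree at most three such that $\|\varphi(T)\|>\|\varphi\|_{(p)}$.
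\end{thm}

For the pairs most common in ergodic theory the answer is affirmative. We call a measure space {\em standard} if it is a standard Borel space with a $\sigma$-finite measure. A {\em positive weighted composition operator} has the form $h\mapsto w\cdot(h\circ\sigma)$, where $w\ge0$ and $\sigma$ are Borel. Positive operators are extended to all nonnegative measurable functions by monotone convergence.

\begin{thm}\label{T:pos}
Let $1<p<\infty$, let $(\Omega,\mu)$ be standard, and let $T_1,T_2$ be commuting positive contractions on $L^p(\Omega,\mu)$. Suppose that either
\begin{enumerate}
\item[(a)] $T_1$ and $T_2$ are positive weighted composition operators, or
\item[(b)] there is a measurable $\rho\colon\Omega\to(0,\infty)$ with $T_i\rho\le\rho$ and $T_i^*\rho^{p-1}\le\rho^{p-1}$ for $i=1,2$.
\end{enumerate}
Then $(T_1,T_2)$ has a positive And\^o dilation and satisfies \eqref{matsaev}.
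\end{thm}

Condition (b) with $\rho=1$ says that $T_1$ and $T_2$ are Dunford--Schwartz operators, that is, contractions on both $L^1$ and $L^\infty$. In particular it covers all commuting pairs of Markov operators with a common invariant measure.

Our method for Theorem \ref{T:pos} comes from the work of Ball and Sau \cite{BS}, which develops ideas of Berger, Coburn and Lebow \cite{BCL} and Sau \cite{Sau}. They place one operator, the product $T_1T_2$, in its model and then ask what form the pair must take on the model space. The link is an {\em And\^o tuple}, which matches the two ways of splitting the defect of the product between the factors. Theorem \ref{T:pos} is proved by running this scheme twice, once for the defect of the product and once for its Markov chain. For Theorem \ref{T:main}(2), four scalar coefficients force one isometry of a hypothetical dilation into a shift model. The second isometry then compresses to a convolution operator, and this operator would solve a matrix completion problem that has no solution when $p\ne2$.

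Section \ref{S:1D} treats a single isometry; it contains the shift model and the proof of Theorem \ref{T:one}. Section \ref{S:ando} gives the two constructions behind Theorem \ref{T:pos}. Theorem \ref{T:main} is proved in Section \ref{S:fail}, which does not depend on Section \ref{S:ando}.

\section{Matrix coefficients and models for a single isometry}\label{S:1D}

Scalars are complex, $q$ is the exponent conjugate to $p$, and $\ip fg=\int fg$ is the bilinear pairing of $L^p$ with $L^q$. For a number or a function $f$ we write $f^\sharp=|f|^{p-2}\bar f$, with $0^\sharp=0$. If $\|f\|_p=1$, then $f^\sharp$ is the only functional of norm at most one that takes the value $1$ at $f$. Consequently every isometry $U$ of an $L^p$-space satisfies
\begin{equation}\label{sharp}
\ip{Ug}{(Uf)^\sharp}=\ip g{f^\sharp}.
\end{equation}
We write $\delta_n$ for the unit vectors of $\ell^p(\ZZ)$ or $\ell^q(\ZZ)$, and $S\delta_n=\delta_{n+1}$.

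Transposition and reflection give $\|\varphi\|_{(p)}=\|\varphi\|_{(q)}$, and transposition preserves positivity of matrices. It therefore suffices to prove Theorems \ref{T:main}(2) and \ref{T:one} for $p>2$. {\em In this section $p>2$.}

\subsection{Dilation of one matrix coefficient}
We begin with a standard duality argument.

\begin{lemma}\label{L:HB}
Let $T=(T_1,\dots,T_d)$ be a commuting tuple on a Banach space $E$ and let $\Gamma\subset\ZZ_+^d$ be finite. Suppose that \eqref{matsaev} holds for all $\varphi$ in the span of $\{z^\alpha:\alpha\in\Gamma\}$. Let $f\in E$ and $g\in E^*$ have norm at most one. Then there are commuting invertible isometries $U_1,\dots,U_d$ of an $L^p$-space $Z$, and $x\in Z$, $y\in Z^*$ of norm at most one, such that
\[
\ip{T^\alpha f}g=\ip{U^\alpha x}y\qquad(\alpha\in\Gamma).
\]
\end{lemma}

\begin{proof}
Let the shifts act on $Z_0=\ell^p(\ZZ^d\times\mathbb N)$ in the first $d$ variables. Let $\mathcal C\subset\CC^\Gamma$ be the set of vectors $(\ip{S^\alpha x}y)_{\alpha\in\Gamma}$ with $x$ and $y$ in the unit balls of $Z_0$ and $Z_0^*$. This set is balanced. It is also convex, as one sees from $Z_0\oplus_pZ_0\cong Z_0$ and the vectors
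\[
t^{1/p}x\oplus(1-t)^{1/p}x',\qquad t^{1/q}y\oplus(1-t)^{1/q}y'.
\]
For $\varphi=\sum_{\alpha\in\Gamma} c_\alpha z^\alpha$ we have
\[
\Big|\sum c_\alpha\ip{T^\alpha f}g\Big|\le\|\varphi\|_{(p)}=\sup_{v\in\mathcal C}\Big|\sum c_\alpha v_\alpha\Big|.
\]
By the Hahn--Banach theorem, $(\ip{T^\alpha f}g)_\alpha$ is the limit of a sequence in $\mathcal C$, given by pairs $(x_k,y_k)$. Let $Z$ be an ultrapower of $Z_0$ along a free ultrafilter on $\mathbb N$; this is an $L^p$-space \cite{Heinrich}. Take for $U_i$, $x$ and $y$ the objects induced by $S_i$, $(x_k)$ and $(y_k)$.
\end{proof}

\subsection{Extremal triples and the shift model}
Let $F(t)=(t-t^{p-1})/(1+t^p)$ for $t>0$. Then $F(1/t)=-F(t)$ and
\[
F(e^{-2\tau})=\frac{\sinh((p-2)\tau)}{\cosh(p\tau)}.
\]
For $\tau>0$ the logarithmic derivative $(p-2)\coth((p-2)\tau)-p\tanh(p\tau)$ decreases strictly from $+\infty$ to $-2$. Hence $F$ attains its maximum $\kappa>0$ at exactly one point $r\in(0,1)$. The constants $r$ and $\kappa$ are fixed from now on. (The constant $\kappa$ also occurs in the study of the numerical index of $\ell^p_2$; see \cite{MM}.)

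\begin{lemma}\label{L:scalar}
For $a,b\in\CC$ we have
\[
\operatorname{Re}(ba^\sharp-ab^\sharp)\le\kappa(|a|^p+|b|^p).
\]
Equality holds if and only if $b=ra$ or $b=-a/r$.
\end{lemma}

\begin{proof}
This is clear if $ab=0$. Otherwise write $b=te^{i\theta}a$ with $t>0$. The left side is then $F(t)\cos\theta\,(|a|^p+|b|^p)$.
\end{proof}

\begin{definition}
An {\em extremal triple} $(U,x,y)$ consists of an invertible isometry $U$ of an $L^p$-space $Z$ and elements $x\in Z$, $y\in Z^*$ of norm at most one such that
\[
\ip{U^{-1}x}y=-\kappa,\qquad\ip xy=1,\qquad\ip{Ux}y=\kappa.
\]
\end{definition}

\begin{lemma}\label{L:ratio}
Let $(U,x,y)$ be an extremal triple and put $x_j=U^jx$. Then $y=x^\sharp$, and all the $x_j$ have the same support. For each $j\in\ZZ$ this support is the disjoint union of two sets $A_j,B_j$ such that
\[
x_{j+1}=rx_j\ \text{ on }A_j,\qquad x_{j+1}=-x_j/r\ \text{ on }B_j.
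\]
In particular $\ip{U^2x}y$ is real.
\end{lemma}

\begin{proof}
Since $\ip xy=1$, we have $\|x\|=1$ and $y=x^\sharp$. By \eqref{sharp},
\begin{equation}\label{gram}
\ip{x_i}{x_j^\sharp}=\ip{U^{i-j}x}y.
\end{equation}
Therefore
\[
\int\big(x_{j+1}x_j^\sharp-x_jx_{j+1}^\sharp\big)=2\kappa=\kappa\int\big(|x_j|^p+|x_{j+1}|^p\big).
\]
So equality holds almost everywhere in Lemma \ref{L:scalar}, and this gives the sets $A_j,B_j$. Finally $x_2/x_0$ is real on the common support, so $x_2x_0^\sharp$ is real.
\end{proof}

\begin{example}
Define $\gamma>0$ by $\gamma^p=(1-r^p)/(1+r^p)$, and define a unit vector $\xi\in\ell^p(\ZZ)$ by
\[
\xi(n)=\gamma r^{-n}\quad(n\le0),\qquad\xi(n)=\gamma(-r)^n\quad(n\ge0).
\]
Put
\[
\psi(j)=\ip{S^j\xi}{\xi^\sharp}\qquad(j\in\ZZ).
\]
We have $S\xi=r\xi$ on $\{n\le0\}$ and $S\xi=-\xi/r$ on $\{n\ge1\}$. The sums of $|\xi|^p$ over these sets are $1/(1+r^p)$ and $r^p/(1+r^p)$. Hence $\psi(\pm1)=\pm\kappa$, and $(S,\xi,\xi^\sharp)$ is an extremal triple. Moreover $(I+rS)\xi=(1+r^2)\xi1_{\{n\le0\}}$, so that
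\begin{equation}\label{deconv}
(rI-S)(I+rS)\xi=-(1+r^2)\gamma\,\delta_1 .
\end{equation}
\end{example}

One further coefficient singles out this example among all extremal triples.

\begin{thm}\label{T:model}
Let $(U,x,y)$ be an extremal triple on $Z$ with $\ip{U^2x}y=\psi(2)$. Then there are an isometry $V\colon\ell^p(\ZZ)\to Z$ and a contraction $W\colon Z\to\ell^p(\ZZ)$ such that
\[
VS=UV,\qquad WU=SW,\qquad V\xi=x,\qquad W^*\xi^\sharp=y.
\]
\end{thm}

\begin{proof}
We use the notation of Lemma \ref{L:ratio}. Put
\[
b=\frac r{1+r^2}(rx_0-x_1),\qquad a=x_0-b.
\]
Then $U^ja=x_j1_{A_j}$ and $U^jb=x_j1_{B_j}$ for all $j$. In particular
\[
x_0^\sharp=a^\sharp+b^\sharp,\qquad x_1^\sharp=r^{p-1}a^\sharp-r^{1-p}b^\sharp,
\]
and these equations can be solved for $a^\sharp$. By \eqref{gram}, the number $\ip{Ub}{a^\sharp}$ is therefore a linear combination of the numbers $\ip{U^jx}y$, $-1\le j\le2$, with coefficients depending only on $p$. So it has the same value as for the triple $(S,\xi,\xi^\sharp)$. For that triple $a$ is supported on $\{n\le0\}$ and $Sb$ on $\{n\ge2\}$, and the value is zero. Using \eqref{sharp} we obtain
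\[
0=\ip{U^{j+1}b}{(U^ja)^\sharp}=r\int_{A_j\cap B_{j+1}}|x_j|^p .
\]
Thus $B_{j+1}\subset B_j$ for every $j$, up to null sets.

Let $e=b+rUb$. Since $rx_{j+1}=-x_j$ on $B_j$, we get
\[
U^je=x_j1_{B_j}+rx_{j+1}1_{B_{j+1}}=x_j1_{B_j\setminus B_{j+1}}.
\]
Hence the functions $U^je$, $j\in\ZZ$, have disjoint supports. The equations
\[
\|a\|^p+\|b\|^p=1=r^p\|a\|^p+r^{-p}\|b\|^p
\]
give $\|b\|^p=r^p/(1+r^p)$. As $b=e-rUb$ is a disjoint sum,
\[
\|e\|^p=(1-r^p)\|b\|^p=(r\gamma)^p.
\]
Thus $V\delta_n=-(r\gamma)^{-1}U^{n-1}e$ defines an isometry with $VS=UV$. By \eqref{deconv} and the definition of $e$,
\[
(rI-U)(I+rU)V\xi=\frac{1+r^2}r\,e=(rI-U)(I+rU)x.
\]
Both factors are invertible, because the spectrum of $U$ lies on the unit circle. Hence $V\xi=x$.

Define $(Wf)(n)=\ip f{(V\delta_n)^\sharp}$. H\"older's inequality on the disjoint supports of the $V\delta_n$ shows that $W$ is a contraction. Also $WV=I$, and $WU=SW$ by \eqref{sharp}. The functional $W^*\xi^\sharp$ has norm at most one and takes the value $1$ at $x$, so it equals $y$.
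\end{proof}

\subsection{Matsaev's conjecture for one contraction}

\begin{proof}[Proof of Theorem \ref{T:one}]
On $\ell^p_2$ consider the isometry $R(s,t)=(t,-s)$ and the unit vectors
\[
f_0=(1+r^p)^{-1/p}(1,r),\qquad f_1=Rf_0.
\]
Then $Rf_1=-f_0$, $\ip{f_1}{f_0^\sharp}=\kappa$ and $\ip{f_0}{f_1^\sharp}=-\kappa$. Let $\Pi f=\ip f{f_0^\sharp}f_0$.

The operator $\Pi+\lambda(I-\Pi)$ is a contraction for all sufficiently small $\lambda\in\CC$. This is an inequality of Fefferman--Shapiro type \cite{FS}, and we include the proof. Let $h$ span $\ker\Pi$ and put $\Phi(\zeta)=\|f_0+\zeta h\|^p-1$. Since $\ip{f_0+\zeta h}{f_0^\sharp}=1$, strict convexity gives $\Phi(\zeta)>0=\Phi(0)$ for $\zeta\ne0$. Neither coordinate of $f_0$ vanishes, so $\Phi$ is smooth near $0$ with positive definite real Hessian. At infinity $\Phi(\zeta)$ is comparable to $|\zeta|^p$. As $p>2$, there are constants $0<c_1\le c_2$ with
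\[
c_1(|\zeta|^2+|\zeta|^p)\le\Phi(\zeta)\le c_2(|\zeta|^2+|\zeta|^p)\qquad(\zeta\in\CC).
\]
If $|\lambda|^2\le c_1/c_2$, then $\Phi(\lambda\zeta)\le\Phi(\zeta)$. The multiples of the vectors $f_0+\zeta h$ are dense, and contractivity follows.

Fix such a $\lambda$ that is not real, and put $T=R(\Pi+\lambda(I-\Pi))$. Then
\[
Tf_0=f_1,\qquad T^*f_1^\sharp=f_0^\sharp,\qquad Tf_1=(1-\lambda)\kappa f_1-\lambda f_0.
\]
For $m=0,1,2,3$ the coefficients $\ip{T^mf_0}{f_1^\sharp}$ are therefore
\[
-\kappa,\qquad1,\qquad\kappa,\qquad\kappa^2-\lambda(1+\kappa^2).
\]
Suppose that \eqref{matsaev} held in degrees up to three. By Lemma \ref{L:HB} these four numbers would have the form $\ip{U^mx'}y$. Then $(U,Ux',y)$ would be an extremal triple, and by Lemma \ref{L:ratio} the last number would be real. This is a contradiction.
\end{proof}

\section{And\^o dilations on \texorpdfstring{$L^p$}{Lp}: two constructions}\label{S:ando}

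In this section $1<p<\infty$ is arbitrary, and direct sums are $\ell^p$-sums. Commuting invertible isometries of an $L^p$-space satisfy \eqref{matsaev}, by the transference principle \cite{CW}. For Theorem \ref{T:pos} it is therefore enough to construct the dilations.

\subsection{And\^o tuples for weighted composition operators}
Let $T_ih=w_i\cdot(h\circ\sigma_i)$, $i=1,2$, be as in case (a). After a change of density we may assume that $\mu$ is a probability measure. Since $T_i$ is a contraction, the image of $w_i^p\mu$ under $\sigma_i$ is $d_i\mu$ for some $0\le d_i\le1$. Let $D_i$ be multiplication by $(1-d_i)^{1/p}$. Then $\|h\|^p=\|T_ih\|^p+\|D_ih\|^p$, and the defect of the product splits in two ways:
\begin{equation}\label{defect}
\|D_1T_2h\|^p+\|D_2h\|^p=\|h\|^p-\|T_1T_2h\|^p=\|D_1h\|^p+\|D_2T_1h\|^p .
\end{equation}
Let $Y$ be the disjoint union of three copies of $\Omega\times[0,1]$, with its natural measure $\mu_Y$, and put $\cF=L^p(Y)$. Let $P$ be multiplication by the indicator of the first copy, and let $P^\perp=I-P$. Regarding functions on $\Omega$ as independent of the second variable, define $\Lambda,\Lambda'\colon L^p(\Omega)\to\cF$ by
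\[
\Lambda h=D_1T_2h\oplus D_2h\oplus0,\qquad\Lambda'h=D_1h\oplus D_2T_1h\oplus0.
\]

\begin{lemma}
There is a positive invertible isometry $U$ of $\cF$, with positive inverse, such that $U\Lambda=\Lambda'$.
\end{lemma}

\begin{proof}
Write $\Lambda h=\alpha\cdot(h\circ a)$ and $\Lambda'h=\beta\cdot(h\circ b)$. Here $\alpha,\beta\ge0$ and $a,b\colon Y\to\Omega$ are independent of the variable in $[0,1]$. By \eqref{defect}, the measures $a_*(\alpha^p\mu_Y)$ and $b_*(\beta^p\mu_Y)$ are the same finite measure $\mu'$.

We use Rokhlin's theorem \cite{Rokhlin}: a measure-preserving map from a standard finite measure space to $(\Omega,\mu')$, almost all of whose conditional measures are atomless, is isomorphic modulo null sets to the projection $\Omega\times[0,1]\to\Omega$. Because of the factor $[0,1]$ in $Y$, this applies to $a$ on $(\{\alpha>0\},\alpha^p\mu_Y)$ and to $b$ on $(\{\beta>0\},\beta^p\mu_Y)$. So there is a measure isomorphism $\theta$ from the second space onto the first with $a\circ\theta=b$.

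The formula $Uf=\beta\cdot((f/\alpha)\circ\theta)$ defines an isometric lattice isomorphism of $L^p(\{\alpha>0\},\mu_Y)$ onto $L^p(\{\beta>0\},\mu_Y)$, and $U\Lambda=\Lambda'$. The sets $\{\alpha=0\}$ and $\{\beta=0\}$ are standard and atomless, and they have positive measure. Their $L^p$-spaces are thus both lattice isometric to $L^p[0,1]$, and so $U$ extends to $\cF$.
\end{proof}

We call $(\cF,\Lambda,P,U)$ an {\em And\^o tuple} for $(T_1,T_2)$. The formulas in the next proof are those of the Sch\"affer-type model in \cite{BS,Sau}.

\begin{proof}[Proof of Theorem \ref{T:pos} in case (a)]
Let $\cK=L^p(\Omega)\oplus\ell^p(\ZZ_+;\cF)$. For an element $(h,(f_n)_{n\ge0})$ of $\cK$ we use the convention $f_{-1}=\Lambda h$. Define positive operators on $\cK$ by
\begin{align*}
V_1(h,(f_n))&=\big(T_1h,\ (P^\perp Uf_n+PUf_{n-1})_{n\ge0}\big),\\
V_2(h,(f_n))&=\big(T_2h,\ (U^{-1}(Pf_n+P^\perp f_{n-1}))_{n\ge0}\big).
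\end{align*}
The ranges of $P$ and $P^\perp$ are disjointly supported, $\|PU\Lambda h\|=\|D_1h\|$, and $\|P^\perp\Lambda h\|=\|D_2h\|$. Hence $V_1$ and $V_2$ are isometric lattice homomorphisms. The identities
\[
PU\Lambda T_2=P\Lambda,\qquad P^\perp\Lambda T_1=P^\perp U\Lambda
\]
give, on substitution,
\[
V_1V_2(h,(f_n))=\big(T_1T_2h,\ (f_{n-1})_{n\ge0}\big)=V_2V_1(h,(f_n)).
\]
With the inclusion of the first summand and the projection onto it, $(V_1,V_2)$ is an isometric dilation of $(T_1,T_2)$.

To obtain invertible isometries, let $Z$ be the completed direct limit of $\cK\to\cK\to\cdots$, where each arrow is $V_1V_2$. This Banach lattice has a norm that is $p$-additive on disjoint elements, so it is an $L^p$-space. The first copy of $\cK$ is a closed sublattice, and hence the range of a positive contractive projection. (See \cite{Lacey} for both facts.) The operators $V_1,V_2$ induce commuting positive isometries of $Z$ that extend them. The product of these isometries is invertible, and therefore so is each of them.
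\end{proof}

\subsection{The path-space model}
We reduce case (b) to case (a) by running the Markov chain of the product along the diagonal of $\ZZ_+^2$ and then filling in the quadrant. Related constructions from commuting transition rules appear in \cite{Pickard,KP}.

\begin{proposition}\label{P:field}
Let $k_1,k_2$ be Markov kernels on a standard Borel space $\Omega'$ with $k_1k_2=k_2k_1$. Let $X=(\Omega')^{\ZZ_+^2}$, with shifts $(\sigma_1x)(m,n)=x(m+1,n)$ and $(\sigma_2x)(m,n)=x(m,n+1)$. Then there is a Markov kernel $\omega\mapsto\PP_\omega$ from $\Omega'$ to $X$ such that $x(0,0)=\omega$ holds $\PP_\omega$-almost surely and
\begin{equation}\label{markov}
(\sigma_i)_*\PP_\omega=\int\PP_{\omega'}\,k_i(\omega,d\omega')\qquad(i=1,2).
\end{equation}
\end{proposition}

\begin{proof}
Put $k=k_1k_2$. By disintegration there are Markov kernels $b_1,b_2$ from $\Omega'\times\Omega'$ to $\Omega'$ such that, for $(i,j)=(1,2)$ and $(2,1)$,
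\[
k_i(\omega,d\omega')\,k_j(\omega',d\omega'')=k(\omega,d\omega'')\,b_i(\omega,\omega'';d\omega').
\]
Let $(x(n,n))_{n\ge0}$ be the Markov chain with kernel $k$ started at $\omega$. Fill in the diagonals $|m-n|=1,2,\dots$ in turn. At each stage the new entries are conditionally independent given the earlier ones, with laws
\begin{equation}\label{fill}
x(m,n)\sim\begin{cases}b_1\big(x(m-1,n),\,x(m,n+1);\,\cdot\,\big)&\text{if }m>n,\\
b_2\big(x(m,n-1),\,x(m+1,n);\,\cdot\,\big)&\text{if }m<n.\end{cases}
\end{equation}
This defines $\PP_\omega$.

Consider the staircases $\Sigma_1=\{m-n\in\{0,1\}\}$ and $\Sigma_2=\{n-m\in\{0,1\}\}$. By the choice of $b_i$, the entries along $\Sigma_i$ form a Markov chain with alternating kernels $k_i,k_j,k_i,\dots$. So for either value of $i$, the law $\PP_\omega$ is obtained by running this chain along $\Sigma_i$ and applying \eqref{fill} at all other sites.

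Generate $x$ in this way from $\Sigma_1$, and put $x'=\sigma_1x$. The entries of $x'$ along $\Sigma_2$ are those of $x$ along $\Sigma_1\setminus\{(0,0)\}$. They form a chain with initial law $k_1(\omega,\cdot)$ and kernels $k_2,k_1,k_2,\dots$. At a site outside $\Sigma_1$ with $m\ge1$, the rule \eqref{fill} does not involve the column $m=0$, and it translates into the rule \eqref{fill} for $x'$ outside $\Sigma_2$. Hence $x'$ is generated according to the description based on $\Sigma_2$. This proves \eqref{markov} for $i=1$. The case $i=2$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pos} in case (b)]
Replace $\mu$ by $\rho^p\mu$ and $T_i$ by $f\mapsto\rho^{-1}T_i(\rho f)$. We may then assume that $T_i1\le1$ and $T_i^*1\le1$. As $\Omega$ is standard, there are Borel kernels $k_i$ of mass at most one with
\[
T_if(\omega)=\int f(\omega')\,k_i(\omega,d\omega'),\qquad\mu k_i\le\mu.
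\]
The measures $k_1k_2(\omega,\cdot)$ and $k_2k_1(\omega,\cdot)$ agree for $\omega$ outside a Borel null set $N_0$. The sets
\[
N_{l+1}=N_l\cup\{\omega:k_1(\omega,N_l)+k_2(\omega,N_l)>0\}
\]
are also null. After deleting their union from $\Omega$, the kernels commute everywhere. Adjoin an absorbing point $\partial$ that receives the missing mass. This gives commuting Markov kernels on $\Omega'=\Omega\cup\{\partial\}$, to which we apply Proposition \ref{P:field}.

The measure $\widetilde\mu=\int_\Omega\PP_\omega\,d\mu(\omega)$ is $\sigma$-finite and is carried by $X_0=\{x:x(0,0)\ne\partial\}$. Regard each $h\in L^p(\widetilde\mu)$ as vanishing off $X_0$, and put $C_ih=h\circ\sigma_i$ on $X_0$. By \eqref{markov},
\[
\|C_ih\|^p=\int_\Omega\Big(\int|h|^p\,d\PP_{\omega'}\Big)\,d(\mu k_i)(\omega')\le\|h\|^p .
\]
So $C_1,C_2$ are positive weighted composition contractions, with weights $1_{X_0}\circ\sigma_i$. Since $\partial$ is absorbing, both $C_1C_2h$ and $C_2C_1h$ equal $h\circ\sigma_1\sigma_2$ almost everywhere.

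Define positive contractions by
\[
(J_0f)(x)=f(x(0,0)),\qquad(Q_0h)(\omega)=\int h\,d\PP_\omega .
\]
Then $Q_0J_0=I$, and $Q_0C_i=T_iQ_0$ by \eqref{markov}. Hence $T_1^mT_2^n=Q_0C_1^mC_2^nJ_0$. It remains to apply case (a) to $(C_1,C_2)$.
\end{proof}

\section{Pairs without an And\^o dilation}\label{S:fail}

\subsection{A two-dimensional example}
In this subsection $1<p<\infty$. Let $G=\sbm{1&0\\1&1}$ act on $\ell^p_2$, with coordinates indexed by $0$ and $1$, and let $\nu=\|G\|>1$. Choose nonnegative unit vectors $u,v$ with $Gu=\nu v$. Then $G^*v^\sharp=\nu u^\sharp$. We have $u_0>0$, since $\|G\delta_1\|=1$. The first equation now shows that $v_0,v_1>0$, and the second that $u_1>0$. With $s=u_1/u_0$ the two equations give
\begin{equation}\label{s}
v_1/v_0=1+s,\qquad s^{1-p}=1+(1+s)^{1-p}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Put $T_1=G-I$ and $T_2=G/\nu$. Suppose that $U_1,U_2,J,Q$ form an isometric dilation on a strictly convex space $Z$.

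If $\|f\|=\|T_if\|=1$, then $U_iJf=JT_if$. Indeed, both vectors lie in the unit ball, and $Q$ maps their midpoint to the unit vector $T_if$. We apply this to $T_1\delta_0=\delta_1$ and to $T_2u=v$. With $x=J\delta_0$ we obtain
\begin{equation}\label{relation}
U_2(u_0I+u_1U_1)x=(v_0I+v_1U_1)x .
\end{equation}
Let $Z_0$ be the closed span of $\{U_1^mx:m\ge0\}$. As $U_2$ is an isometry commuting with $U_1$,
\[
\|(u_0I+u_1U_1)h\|=\|(v_0I+v_1U_1)h\|\qquad(h\in Z_0).
\]
The functional $h\mapsto(Qh)_0$ equals $1$ at $x$ and vanishes on $U_1Z_0$. So $U_1|_{Z_0}$ is a non-surjective isometry. Its spectrum is the closed unit disk, and every $\zeta$ of modulus one is an approximate eigenvalue. Hence $|u_0+u_1\zeta|=|v_0+v_1\zeta|$ whenever $|\zeta|=1$.

Taking $\zeta=\pm1$ gives $\{u_0,u_1\}=\{v_0,v_1\}$. Since $v_1/v_0=1+s\ne s$, it follows that $1/s=1+s$. By \eqref{s}, the number $s^{p-1}$ then also solves $1/t=1+t$. This equation has only one positive root, and that root is not $1$. Thus $p=2$.
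\end{proof}

\begin{remark}
For $p=2$ this pair has a unitary dilation by And\^o's theorem, but it has no positive And\^o dilation. In such a dilation $Q$ would be the Hilbert space adjoint of $J$, so the vectors $x_m=U_1^mx$ would be nonnegative and orthonormal. Also $\ip{U_2x_1}{x_2}=\ip{U_2x_0}{x_1}=1/\nu$. Pairing \eqref{relation} with $x_2$ would give $u_0\ip{U_2x_0}{x_2}+u_1/\nu=0$, which contradicts positivity.
\end{remark}

The same matrix yields a completion problem. For $t\in\CC$ put
\[
G_t'=\begin{bmatrix}1&0\\1&1\\t&1\end{bmatrix},\qquad G_t''=\begin{bmatrix}1&1&0\\t&1&1\end{bmatrix},\qquad
\nu'=\min_{t\in\CC}\,\max\{\|G_t'\|,\|G_t''\|\},
\]
where the norms are taken between $\ell^p$-spaces. For $p=2$, Parrott's completion theorem \cite{Parrott78} gives $\nu'=\nu$.

\begin{lemma}\label{L:gap}
If $p\ne2$, then $\nu'>\nu$.
\end{lemma}

\begin{proof}
The minimum is attained, since both norms are at least $|t|$. Suppose that both norms are at most $\nu$ for some $t$. We have
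\[
G_t'u=(\nu v,\ tu_0+u_1),\qquad(G_t'')^*v^\sharp=(v_0^{p-1}+tv_1^{p-1},\ \nu u^\sharp).
\]
In each vector the extra coordinate must vanish. Thus $s=-t=(1+s)^{1-p}$. By \eqref{s},
\[
1+s=s^{1-p}=(1+s)^{(p-1)^2},
\]
and so $p=2$.
\end{proof}

\subsection{A positive compression of the shift}
From now on $p>2$, and $r,\xi,\psi$ are as in Section \ref{S:1D}. We construct a nonnegative matrix that reproduces the coefficients $\psi(j)$ exactly and is close to a long Jordan block in the sense of Lemma \ref{L:compress}(3).

Let $M\ge4$ be an integer and put $N=2M$ and $K=N+2$. Define nonnegative, disjointly supported unit vectors $e_0,\dots,e_{K+1}$ of $\ell^p(\ZZ)$ as follows. For $1\le i\le K-1$ let $e_i=\delta_i$. Let $e_0$, $e_K$ and $e_{K+1}$ be the normalizations of
\[
\sum_{j\ge0}r^j\delta_{-j},\qquad\sum_{j\ge0}r^{2j}\delta_{K+2j},\qquad\sum_{j\ge0}r^{2j}\delta_{K+1+2j},
\]
respectively. Their span $E$ is a sublattice, which we identify with $\ell^p_{K+2}$. It consists of all $f$ such that $f(n-1)=rf(n)$ for $n\le0$ and $f(n+2)=r^2f(n)$ for $n\ge K$. In particular $E$ contains $\xi$ and $S^K\xi$.

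Let $J\colon E\to\ell^p(\ZZ)$ be the inclusion and let $Qf=\sum_i\ip f{e_i^\sharp}e_i$. Then $Q$ is a positive contraction onto $E$ with $QJ=I$. Define the positive contraction
\[
T=QSJ .
\]

\begin{lemma}\label{L:compress}
The operator $T$ has the following properties.
\begin{enumerate}
\item $T^m=QS^mJ$ for $m\ge0$.
\item If $g=J^*(S^K\xi)^\sharp$, then $\|g\|\le1$ and $\ip{T^m\xi}g=\psi(m-K)$ for $m\ge0$.
\item $\|I+T^N\|\le\nu+4r^{M-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\cN$ be the set of $f\in\ell^p(\ZZ)$ that are supported in $\{n\ge K\}$ and satisfy $Qf=0$. For $f$ supported in $\{n\ge K\}$ we have
\[
\ip{Sf}{e_{K+1}^\sharp}=\ip f{e_K^\sharp},\qquad\ip{Sf}{e_K^\sharp}=r^{2(p-1)}\ip f{e_{K+1}^\sharp}.
\]
Hence $S\cN\subset\cN$. The space
\[
\cM=E+\cN=\{f:f(n-1)=rf(n)\text{ for }n\le0\}
\]
is also invariant under $S$. The identity $QSf=TQf$ holds for $f\in E$ and for $f\in\cN$, hence on $\cM$. Now iterate.

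(2) The functional $Q^*g$ has norm at most one and takes the value $1$ at $S^K\xi$. Hence $Q^*g=(S^K\xi)^\sharp$. The claim follows from (1) and \eqref{sharp}.

(3) Let $\chi$ be multiplication by the indicator of $\{-M\le n<3M\}$, a set of $2N$ consecutive integers. The operator $\chi(I+S^N)\chi$ is the direct sum of zero and $N$ copies of $G$, so its norm is $\nu$. By disjointness of the supports,
\[
\|(I-\chi)J\|=\max_i\|(I-\chi)e_i\|_p\le r^{M-3}
\]
and
\[
\|Q(I-\chi)\|=\max_i\|(I-\chi)e_i\|_p^{p-1}\le r^{M-3}.
\]
Since $\|I+S^N\|\le2$, the operator $I+T^N=Q(I+S^N)J$ differs from $Q\chi(I+S^N)\chi J$ by at most $4r^{M-3}$ in norm.
\end{proof}

\subsection{Failure of Matsaev's inequality}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
As noted in Section \ref{S:1D}, we may assume that $p>2$. By Lemma \ref{L:gap} we can choose $M$ with $\nu+4r^{M-3}<\nu'$. Put
\begin{equation}\label{pair}
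c=\|I+T^N\|,\qquad T_1=T,\qquad T_2=c^{-1}(I+T^N).
\end{equation}
Then $T_1,T_2$ are commuting positive contractions on $\ell^p_{K+2}$, and $c<\nu'$ by Lemma \ref{L:compress}(3).

Suppose that \eqref{matsaev} holds for all $\varphi_0(z_1)+z_2\varphi_1(z_1)$ with $\varphi_0,\varphi_1$ of degree at most $2K$. Apply Lemma \ref{L:HB} to $\xi$ and $g$, with $\Gamma=\{0,\dots,2K\}\times\{0,1\}$. This gives commuting invertible isometries $U_1,U_2$ of an $L^p$-space, a vector $x'$ and a functional $y$. Put $x=U_1^Kx'$. By Lemma \ref{L:compress}(2), for $|j|\le K$ we have
\begin{equation}\label{coeffs}
\ip{U_1^jx}y=\psi(j),\qquad c\ip{U_2U_1^jx}y=\psi(j)+\psi(j+N).
\end{equation}
The first identity shows that Theorem \ref{T:model} applies to $(U_1,x,y)$. Let $V,W$ be the resulting maps, and define operators on $\ell^p(\ZZ)$ by
\[
H=cWU_2V,\qquad\Delta=H-(I+S^N).
\]
Both commute with $S$, and $\|H\|\le c$. The second identity in \eqref{coeffs} becomes
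\begin{equation}\label{vanish}
\ip{\Delta S^j\xi}{\xi^\sharp}=0\qquad(|j|\le N+2).
\end{equation}

By \eqref{deconv}, the vector $\delta_0$ lies in the span of $S^{-1}\xi$, $\xi$ and $S\xi$. Up to a constant factor, $\xi^\sharp$ is given by the same formula as $\xi$, with $r^{p-1}$ in place of $r$. So the computation behind \eqref{deconv} also puts $\delta_0$ in the span of $S^{-1}\xi^\sharp$, $\xi^\sharp$ and $S\xi^\sharp$. Since $\ip{\Delta S^i\xi}{S^l\xi^\sharp}=\ip{\Delta S^{i-l}\xi}{\xi^\sharp}$, we deduce from \eqref{vanish} that
\[
\ip{\Delta\delta_j}{\delta_0}=0\qquad(|j|\le N).
\]
Write the matrix of $H$ as $\ip{H\delta_j}{\delta_i}=h(i-j)$. We have shown that
\[
h(-N)=0,\qquad h(0)=h(N)=1.
\]
Put $t=h(2N)$. The submatrix of $H$ with rows $0,N,2N$ and columns $0,N$ is $G_t'$. The submatrix with rows $N,2N$ and columns $0,N,2N$ is $G_t''$. Hence
\[
\nu'\le\|H\|\le c<\nu',
\]
a contradiction.
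\end{proof}

\begin{remark}
The strict inequality in Theorem \ref{T:main}(2) survives small perturbations. In \eqref{pair} we may replace $T$ by a nearby matrix with strictly positive entries and norm less than one, and then increase $c$ slightly. So $T_1$ and $T_2$ can be taken to be strict contractions with strictly positive entries. The example also transfers to every infinite-dimensional $L^p$-space, since such a space contains $\ell^p_n$ as a sublattice that is the range of a positive contractive projection.
\end{remark}

\subsection{Epilogue: inequalities with a constant}
Our arguments use the equality case of H\"older's inequality, and they concern \eqref{matsaev} with constant one. They do not decide the weaker question whether there is a constant $C_p$ such that $\|\varphi(T_1,T_2)\|\le C_p\|\varphi\|_{(p)}$ for all commuting pairs of positive contractions on $L^p$. Theorem \ref{T:main} shows that such a constant must exceed one unless $p=2$.

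\end{document}
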